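\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ri}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\step}[1]{\medskip\noindent{\em Step #1:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
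\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[Deterministic soliton generation]{Controllability and deterministic soliton generation for frequency combs modeled by the Lugiato-Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr frequency combs are described by $2\pi$-periodic solutions of the Lugiato-Lefever equation $a_t=-(1+\ri\zeta)a+\ri d a_{xx}+\ri|a|^2a+f$. Applications call for the state with exactly one soliton, but a sweep of the detuning $\zeta$ produces a random number of them. We prove that time-dependent detuning alone can generate the single soliton deterministically. For every $d>0$, every $\lambda\in(0,\pi^2/8)$ and every sufficiently large constant pump $f$ we construct a bounded detuning scheme that ends at $\zeta=\lambda f^2$ and uses no measurement of the field. If it is run long enough, it takes every initial state outside a submanifold of codimension two to the single soliton. Any other even state can be approached in the same way, for either sign of $d$. The main ingredient is a complete description of the states that can be reached approximately, in any given time, with one real and spatially constant control $f(t)$: spatial symmetry and the decay of momentum are the only obstructions.
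\end{abstract}

\maketitle

\section{Introduction}

The light field in a ring resonator pumped by a continuous-wave laser is commonly described by the Lugiato-Lefever equation \cite{LL}
\begin{equation}\label{LLE}
 a_t=-(1+\ri\zeta)a+\ri d\,a_{xx}+\ri|a|^2a+f,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
Nonconstant stationary solutions are frequency combs. The dispersion $d\neq0$ is a property of the device, whereas the detuning $\zeta$ and the pump amplitude $f$ can be changed during an experiment. We therefore let $\zeta$ and $f$ depend on $t$, but never on $x$, and ask which states can be produced in this way.

\subsection{Mathematical context and main results}

Mandel and Reichel \cite{MR} proved a priori bounds and global bifurcation results for stationary solutions of \eqref{LLE}, and they found solitons numerically on the bifurcating branches. In Sections 5.5 and 6 of their paper they asked how the resonator can be driven into the 1-soliton state, and they proposed time-dependent detuning as the means. Their simulations also display the difficulty. One and the same ramp $\zeta(t)$ ended in one, two or three solitons, depending on a perturbation of size $10^{-14}$ in the initial data.

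The existence and stability of soliton combs have since been established in several regimes \cite{HSS,SS,GR,Be,BdR}. The stability results concern solutions that start close to the comb. To our knowledge there is no rigorous result on how to get there from a general initial state. Both parameters act in the same way at all points of the ring, so constant states remain constant, and linearizing at them gives no control over any nonzero Fourier mode. We show that nevertheless
\begin{itemize}
\item[(a)] the pump alone steers a given state arbitrarily close to every state that is not excluded by symmetry or momentum,
\item[(b)] the detuning alone steers almost all states to the 1-soliton, by a scheme that is the same for all of them.
\end{itemize}

The group $O(2)$ acts on functions through $x\mapsto\pm x+x_0$. Let $G_a\subset O(2)$ be the group of symmetries of $a$; it is finite unless $a$ is constant. For $a=u+\ri v$ let $P(a)=\int_\T uv_x\,dx$ be the momentum. For any choice of $\zeta(t)$ and $f(t)$, solutions of \eqref{LLE} satisfy
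\begin{equation}\label{obstr}
 G_{a(t)}=G_{a(0)},\qquad P(a(t))=e^{-2t}P(a(0)).
\end{equation}
Our first result says that there are no further restrictions.

\begin{theorem}\label{thm:reach}
Let $d\ne0$, $\zeta\in\R$, $T>0$ and $a^0\in C^\infty(\T;\C)$. Consider the states $a(T)$ obtained from $a(0)=a^0$ with real, piecewise constant functions $f(t)$. The closure of this set in $C^\infty(\T;\C)$ equals
\[
 \big\{b\in C^\infty(\T;\C):\ G_b\supset G_{a^0},\ P(b)=e^{-2T}P(a^0)\big\}.
\]
\end{theorem}

\noindent{\bf Remark.} Adding $\delta e^{\pm\ri nx}$ with large $n$ adjusts $P$ at a small cost in $L^2$. Hence a smooth state without symmetries can be steered arbitrarily close in $L^2$ to \emph{any} state, in any time.

\medskip

The control in Theorem~\ref{thm:reach} depends on $a^0$, which in an experiment is unknown noise. We now remove this dependence. We also keep $f$ constant and vary only $\zeta$, as proposed in \cite{MR}. We write $H^1=H^1(\T;\C)$, regarded as a real space, and $B_\rho$ for its open ball of radius $\rho$ about $0$.

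\begin{definition}\label{def:scheme}
Let $f>0$ be fixed. A \emph{detuning scheme} consists of a number $\zeta_0$ and piecewise constant functions $\zeta_1:[0,1]\to\R$ and $\zeta_2:[0,T]\to\R$. For $\tau>0$ and $N\in\N$ let $\Phi_{\tau,N}:H^1\to H^1$ be the solution map of \eqref{LLE} obtained by applying $\zeta_0$ for the time $\tau$, then $N$ copies of $\zeta_1$, and then $\zeta_2$.

The scheme \emph{leads almost all states into} a set $O\subset H^1$ if the following holds for every $\rho>0$ and all sufficiently large $\tau$. There is a relatively closed $C^1$-submanifold $\Sigma\subset B_\rho$ of codimension two such that every compact set $K\subset B_\rho\setminus\Sigma$ satisfies $\Phi_{\tau,N}(K)\subset O$ for all sufficiently large $N$.
\end{definition}

Thus the waveforms, and in particular the size of the detuning, are fixed once and for all. Only the two waiting times $\tau$ and $N$ grow with the set of initial states to be covered.

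\begin{theorem}\label{thm:any}
Let $d\neq0$, let $b\in H^1$ be even and let $\delta>0$. There is $f_0>0$ such that for every $f\ge f_0$ some detuning scheme leads almost all states into the $\delta$-neighbourhood in $H^1$ of the set of translates of $b$.
\end{theorem}

A stationary solution $S$ is called \emph{asymptotically stable} if all solutions starting near $S$ in $H^1$ stay near $S$ and converge exponentially to a translate of $S$. Its \emph{basin} is the open set of initial states whose solutions converge to a translate of $S$. Theorem~\ref{thm:any} shows that every even, asymptotically stable comb can be generated if we allow one final switch of the pump level. This applies, for example, to the $N$-soliton combs of \cite{BdR}. For the 1-soliton no switch is needed.

\begin{theorem}\label{thm:sol}
Let $d>0$ and $0<\lambda<\pi^2/8$, and define $\theta_0\in(0,\pi/2)$ by $\pi\cos\theta_0=\sqrt{8\lambda}$. There are $f_0,C>0$ such that the following holds for every $f\ge f_0$.
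\begin{itemize}
\item[(i)] For $\zeta=\lambda f^2$, equation \eqref{LLE} has an even, asymptotically stable stationary solution $S_f$ with
\begin{equation}\label{profile}
 \max_{|x|\le\pi}\Big|S_f(x)-e^{\ri\theta_0}\sqrt{2\zeta}\,\sech\big(x\sqrt{\zeta/d}\big)\Big|\le \frac{C}{f}.
\end{equation}
\item[(ii)] Some detuning scheme with the constant pump $f$ leads almost all states into the basin of $S_f$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:sol}, let $a(0)$ be distributed according to a Gaussian measure on $H^1$ with full support and arbitrary mean. Run the scheme and then hold $\zeta=\lambda f^2$. For every $\delta>0$ there are $\tau$ and $N$ such that, with probability at least $1-\delta$, the solution converges exponentially to a translate of $S_f$.
\end{corollary}

\noindent{\bf Remarks.} (a)\; Codimension two is the best possible in Theorem~\ref{thm:sol}. The final position of the soliton is a continuous function on the basin with values in $\T$. It has degree one along the circle of translates of a successful initial state. So $\Sigma$ has to meet every disc in $B_\rho$ bounded by such a circle.

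\smallskip
(b)\; The value $\delta=0$ is impossible in Corollary~\ref{cor}. For the final parameters the smallest constant solution is also asymptotically stable, and its basin has a nonempty open preimage under $\Phi_{\tau,N}$.

\smallskip
(c)\; The range $\zeta<\pi^2f^2/8$ is the whole existence range of the soliton predicted by perturbation theory for large $f$, see \cite{BS,Herr}. Part (i) is close to known results. The period is fixed in \cite{HSS} and infinite in \cite{Be}, and in \cite{BdR} it is taken large after the other parameters have been chosen. We need an unbounded curve of stable solitons for one fixed $d$, and we obtain it by a version of these arguments that is uniform in the period.

\subsection{Soliton generation in physics and engineering}

Microresonator solitons were first obtained by scanning the laser through a resonance \cite{Herr}, and their number varies from one scan to the next. Guo, Karpov et al.\ \cite{Guo} describe deterministic access to the single soliton as an outstanding challenge, and they achieve it by backward tuning with the help of thermal effects. A path in the $(\zeta,f)$-plane that yields one soliton was found numerically in \cite{JV}. Other methods change the model. They mark a point of the ring by a trigger pulse \cite{Kang} or by a pump with an $x$-dependent phase \cite{Cole}, or they couple the resonator back to the laser \cite{DST}. Theorem~\ref{thm:sol} needs no such addition to \eqref{LLE}.

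\subsection{Further mathematical results}

Approximate controllability of the cubic Schr\"odinger equation by a finite-dimensional source was proved by Sarychev \cite{Sa} on the two-dimensional torus. For multiplicative controls see \cite{DN,BP} and the recent work \cite{Ne}. In these papers the controls depend on $x$, and new spatial profiles arise from products of the given ones. A spatially constant control yields no new profile in this way. We work instead with nonlinear maps that commute with $O(2)$, and the initial state supplies the spatial structure.

Enlarging the set of available motions by limits of large controls is the method of Jurdjevic and Kupka \cite{JK} and of Agrachev and Sarychev \cite{AS}. We take the notion of a map reachable in small time from Beauchard and Pozzoli \cite{BP}, and the limit \eqref{bracket} is modeled on the one of Duca and Nersesyan \cite{DN}. Section~\ref{sec:ring} uses the fact, known in optics \cite{Mo}, that a pump with several frequencies can act as a parametric drive.

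\subsection{Structure of the paper}

Section~\ref{sec:setup} collects basic estimates and shows that detuning can imitate any weaker pump. Theorem~\ref{thm:reach} is proved in Section~\ref{sec:reach}. Theorems~\ref{thm:any} and~\ref{thm:sol} and Corollary~\ref{cor} are proved in Section~\ref{sec:gen}. Section~\ref{sec:concl} lists what remains open.

\section{Mathematical setup}\label{sec:setup}

We fix $d\ne0$. For $n\in\N_0$ let $\Pi_n$ be the orthogonal projection onto the modes $e^{\pm\ri nx}$. It commutes with $O(2)$. A \emph{protocol} is a pair $(\zeta,f)$ of bounded measurable functions on an interval $[0,T]$, where $\zeta$ is real and $f$ may be complex. Its \emph{strength} is $\|f\|_\infty$, and its \emph{map} is $a(0)\mapsto a(T)$.

\begin{lemma}\label{lem:basic}
The map of a protocol is a smooth $O(2)$-equivariant diffeomorphism of $H^1$ whose derivatives are bounded on bounded sets. It restricts to a homeomorphism of each $H^m$, $m\in\N$. There is a ball in $H^1$, depending only on $d$ and an upper bound for the strength, that absorbs bounded sets uniformly in the protocol. If $f=0$, then $a(t)\to0$ in $H^1$ uniformly on bounded sets.
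\end{lemma}

\begin{proof}
Since $H^m$ is an algebra on which $e^{\ri td\partial_x^2}$ is unitary, solutions exist locally in both time directions and depend smoothly on the data. They persist in $H^m$ as long as they are bounded in $H^1$. Put $M=\|a\|_2^2$ and $\cE=|d|\|a_x\|_2^2-\frac12\sign(d)\|a\|_4^4$. Then
\[
 M'=-2M+2\Re\int \bar fa,\qquad
 \cE'=-2\cE+\sign(d)\Big(\|a\|_4^4-2\Re\int\bar f|a|^2a\Big),
\]
and $\zeta$ does not occur. The Gagliardo-Nirenberg inequality gives $\|a\|_4^4\le\delta\|a_x\|_2^2+C_\delta(M^2+M^3)$ for all $\delta>0$. Hence
\begin{gather*}
 M'\le-M+2\pi|f|^2,\qquad \cE'\le-\cE+C(M^2+M^3+|f|^4),\\
 \tfrac{|d|}2\|a_x\|_2^2\le\cE+C(M^2+M^3).
\end{gather*}
This proves the claims for positive times. The same identities exclude blow-up backwards in time.
\end{proof}

The identities \eqref{obstr} follow from uniqueness and a direct computation. The next lemma lets us work with complex, time-dependent pumps and return to pure detuning at the end.

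\begin{lemma}\label{lem:emul}
Let $f>0$. The map of any protocol of strength at most $f$ is the limit, in $C^1$ on bounded subsets of $H^1$, of maps of protocols of the same duration with constant pump $f$ and piecewise constant detuning.

Moreover, for the constant pump $f$ and a constant detuning $\zeta\to\infty$, the norm $\|a(T)\|_{H^1}$ converges to that of the solution with pump $0$, uniformly on bounded sets.
\end{lemma}

\begin{proof}
For a protocol $(\tilde\zeta,\tilde f)$ put
\[
 \Theta(t)=\int_0^t\tilde\zeta\,ds,\qquad p=e^{\ri\Theta}\tilde f,\qquad \gamma(t)=\int_0^te^{s-t}p(s)\,ds .
\]
Then $z=e^{\ri\Theta}a-\gamma$ solves $z_t=-z+\ri dz_{xx}+\ri|z+\gamma|^2(z+\gamma)$. If $p_j\to p$ weakly-$*$ in $L^\infty$, then $\gamma_j\to\gamma$ uniformly. By Lemma~\ref{lem:basic} and Gronwall's inequality, applied to this equation and to its linearization, the maps $a(0)\mapsto e^{\ri\Theta_j(T)}a(T)$ then converge in $C^1$ on bounded sets. The second claim follows since $fe^{\ri\zeta t}\to0$ weakly-$*$.

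For the first claim we need continuous, piecewise linear functions $\Theta_j$ with $\Theta_j(0)=0$, $\Theta_j(T)=\Theta(T)$ and $fe^{\ri\Theta_j}\to p$ weakly-$*$. Approximate $p$ by a step function with values in the disc of radius $f$. Each value is the midpoint of a chord. Let $fe^{\ri\Theta_j}$ alternate rapidly between the ends of this chord, and make all transitions on a set of small measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:reach}}\label{sec:reach}

In this section $\zeta$ is fixed, $f(t)$ is real and piecewise constant, and $\Phi_t$ is the flow of \eqref{LLE} with $f=0$. We identify $a=u+\ri v$ with $(u,v)$ and work in $X=C^\infty(\T;\C)$. Convergence of maps means uniform convergence on compact subsets of $X$ in every $H^m$. For Fourier multipliers it follows from pointwise convergence of the symbols together with a uniform polynomial bound.

\subsection{Maps that are reachable in small time}

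For $t\ge0$ let $\cG_t$ be the set of continuous maps $\Psi:X\to X$ with the following property. For every compact $K\subset X$, every $m\in\N$ and every $\delta>0$, there is a control of duration less than $t+\delta$ whose map differs from $\Psi$ on $K$ by less than $\delta$ in $H^m$. Put $\cG=\cG_0$. Then $\Phi_t\in\cG_t$, and
\begin{itemize}
\item[(G1)] $\cG_t\circ\cG_s\subset\cG_{t+s}$,
\item[(G2)] if $\Psi_j\in\cG_{t_j}$, $t_j\to t$ and $\Psi_j\to\Psi$, then $\Psi\in\cG_t$.
\end{itemize}
For (G1), first approximate the outer map on the compact image of $K$ under the inner one, and then use the continuity of this approximation in $H^m$. Property (G2) is immediate.

Let $F$ be a polynomial map on $C^\infty(\T;\R)$, by which we mean a map built from constants, sums, products and Fourier multipliers of polynomial growth. Define the shear
\[
 \sigma_F(u,v)=(u,v+F(u)).
\]
Let $\cV$ be the set of those $F$ for which $\sigma_{tF}\in\cG$ for all $t\in\R$. It is a vector space and is closed under convergence. We also write $D_R(u,v)=(Ru,v/R)$.

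\begin{proposition}\label{prop:point}
The set $\cG$ contains the maps $a\mapsto a+c$ for $c\in\C$, and the group $SL_2(\R)$ acting pointwise on $(u,v)$. The space $\cV$ contains all powers $u^j$, $j\in\N_0$, and
\begin{equation}\label{closed}
 F,\tilde F\in\cV\quad\Longrightarrow\quad DF[\tilde F]+D\tilde F[F]\in\cV .
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1 and 2 we rescale time so that the coefficient of $\ri\partial_x^2$ tends to zero and the other terms converge to an affine vector field. The solution maps then converge by Duhamel's formula and Gronwall's inequality in $H^m$.

\step{1} For real $c$, the control $f=c/t$ on $[0,t]$ gives $a\mapsto a+c$ as $t\to0$. Next let $f=0$, $w=a-c$ and $s=|c|^3t$. Then
\[
 w_s=\ri d|c|^{-3}w_{xx}+\ri\sign(c)+O(|c|^{-1}).
\]
So $w\mapsto\Phi_{s/|c|^3}(c+w)-c$ converges to $w\mapsto w\pm\ri s$ as $c\to\pm\infty$. Thus $\cG$ contains the addition of every complex constant.

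\step{2} Let $c=Re^{\ri\theta}$ and $s=R^2t$. The constant solution $\Phi_t(c)$ satisfies $\Phi_t(c)/R\to e^{\ri(\theta+s)}$ as $R\to\infty$. Hence $w\mapsto\Phi_t(c+w)-\Phi_t(c)$ converges to the solution operator $M_s$ of
\[
 w_s=\ri\big(2w+e^{2\ri(\theta+s)}\bar w\big),
\]
and $M_s\in\cG$ for $s\ge0$. Therefore $e^{sB_\theta}=\lim_n(M_{s/n})^n\in\cG$ for $s\ge0$, where $B_\theta w=\ri(2w+e^{2\ri\theta}\bar w)$. Since $B_\theta^2=-3\Id$, this group is periodic, so negative $s$ are included. The $B_\theta$ span $\mathfrak{sl}_2(\R)$, so these groups generate $SL_2(\R)$. In particular $1,u\in\cV$.

\step{3} Let $a^0=Ru+\ri v/R$ and $t=sR^{-4}$ with $s>0$. On $[0,t]$ the solution is $O(R)$ in every $H^m$, and so it differs from $a^0$ by $O(tR^3)=O(R^{-1})$. Inserting this into \eqref{LLE} gives
\[
 \Phi_t(a^0)=a^0+\ri t|a^0|^2a^0+O(R^{-3})=Ru+\ri(v+su^3)/R+O(R^{-3}).
\]
Thus $D_R^{-1}\Phi_tD_R\to\sigma_{su^3}$, and this shear lies in $\cG$. Conjugate it with the addition of $c\in\R$ and remove the affine terms. We get $\sigma_{s(u^3+3cu^2)}\in\cG$. Letting $s\to0$ with $sc$ fixed yields $u^2\in\cV$.

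\step{4} Let $F\in\cV$ and $t\in\R$, and let $\Psi_\delta(u,v)=(u+t\delta^2v,v)$. As $\delta\to0$,
\begin{equation}\label{bracket}
 \sigma_{-F/\delta}\circ\Psi_\delta\circ\sigma_{F/\delta}\,(u,v)
 =\Big(u_\delta,\ v-\frac{F(u_\delta)-F(u)}\delta\Big)\longrightarrow\big(u,\ v-tDF(u)[F(u)]\big),
\end{equation}
where $u_\delta=u+t\delta F(u)+t\delta^2v$. So $DF[F]\in\cV$, and polarization gives \eqref{closed}. Applied to $u^j$ and $u^2$ it gives $(j+2)u^{j+1}$, and all powers follow by induction.
\end{proof}

\subsection{Nonlocal shears}

So far all maps act pointwise. Next we use the dispersion, and the compactness of $\T$, to separate the Fourier modes.

\begin{proposition}\label{prop:nonlocal}
For every $N\in\N$ and every real polynomial $p$ in $N+1$ variables, $\cV$ contains the $L^2$-gradient of the functional
\begin{equation}\label{func}
 \cP(u)=\int_\T p(\Pi_0u,\dots,\Pi_Nu)\,dx .
\end{equation}
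\end{proposition}

\begin{proof}
\step{1} We cancel the nonlinearity. Let $B\in\mathfrak{sl}_2(\R)$ and $L_B=-1+\ri d\partial_x^2+B$. We claim that $e^{tL_B}\in\cG_t$ for $t\ge0$. For $|e|=1$ and $h\in\R$, the map $a\mapsto a+\ri he(\Re\bar ea)^3$ is a cubic shear conjugated by a rotation, so it lies in $\cG$. Moreover
\[
 \sum_{e\in\{1,\,e^{\ri\pi/3},\,e^{2\ri\pi/3}\}}e(\Re\bar ea)^3=\tfrac98|a|^2a .
\]
Composing three such maps with an element of $SL_2(\R)$, we obtain pointwise polynomial maps $\Psi_h\in\cG$ with
\[
 \Psi_h(a)=a+h(Ba+\ri\zeta a-\ri|a|^2a)+O(h^2).
\]
The map $\Psi_h\Phi_h$ is $(1+Ch)$-Lipschitz on bounded subsets of $H^m$. On bounded subsets of $H^{m+4}$ it differs from $e^{hL_B}$ by $O(h^2)$ in $H^m$. Summing these errors along the linear solution gives $(\Psi_{t/n}\Phi_{t/n})^n\to e^{tL_B}$, and the claim follows.

\step{2} We speed up the linear flow. Take $B(u,v)=(dR^4v,-du)$. On the range of $\Pi_k$, the group $D_R^{-1}e^{tL_B}D_R$ solves
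\[
 u_t=-u+dR^2(1+R^{-4}k^2)v,\qquad v_t=-v-dR^2\omega_k^2u,\qquad \omega_k=\sqrt{1+k^2}.
\]
Let $t=\ell/(dR^2)$, where $\ell$ has the sign of $d$. The entries of the solution matrix are bounded by $\omega_k$, and as $R\to\infty$ they converge to those of the Klein-Gordon group
\[
 W_\ell=\begin{pmatrix}\cos\ell\omega_k&\omega_k^{-1}\sin\ell\omega_k\\-\omega_k\sin\ell\omega_k&\cos\ell\omega_k\end{pmatrix}.
\]
Since $t\to0$, we have $W_\ell\in\cG$. By Dirichlet's approximation theorem there are $\ell_j$ with $\sign(d)\ell_j\to\infty$ and $e^{\ri\ell_j\omega_k}\to1$ for every $k$. Then $W_{\ell+\ell_j}\to W_\ell$, so $W_\ell\in\cG$ for all $\ell\in\R$.

\step{3} We show $\Pi_n\in\cV$. For $s\in\R$ we have $W_{-\ell}\,\sigma_{su}\,W_\ell=\Id+sM$, where $M$ is a bounded matrix multiplier with lower left entry $\cos^2\ell\omega_k$. As $R\to\infty$, the map $D_R^{-1}(\Id+tR^{-2}M)D_R$ converges to the shear given by the multiplier $t\cos^2\ell\omega_k$. Hence $\cV$ contains the multipliers $\cos\ell\omega_k$ for all $\ell$. It therefore contains their bounded pointwise limit
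\[
 \lim_{L\to\infty}\frac2L\int_0^L\cos(\ell\omega_n)\cos(\ell\omega_k)\,d\ell=\delta_{nk}\qquad(k\in\N_0),
\]
which is $\Pi_n$.

\step{4} For a polynomial functional $\cP$ put $\cE_n\cP(u)=\int\Pi_nu\,\nabla\cP(u)\,dx$. If $\nabla\cP\in\cV$, then \eqref{closed} with $\tilde F=\Pi_n$ gives $\nabla(\cE_n\cP)\in\cV$. Now start from $\cP=\int u^j$, insert $u=\Pi_0u+\dots+\Pi_Nu+u_{>N}$ and expand. The term containing $(\Pi_0u)^{j_0}\cdots(\Pi_Nu)^{j_N}$ is a joint eigenfunction of $\cE_0,\dots,\cE_N$ with eigenvalues $(j_0,\dots,j_N)$, and different terms have different tuples. So each term is obtained from $\cP$ by a polynomial in $\cE_0,\dots,\cE_N$. The terms without $u_{>N}$ give all monomials $p$.
\end{proof}

\subsection{The reachable states}

For a subgroup $G\subset O(2)$ let $C_G^\infty$ be the space of smooth, real, $G$-invariant functions.

\begin{lemma}\label{lem:dense}
Let $u\in C^\infty(\T;\R)$ and $\varphi\in C^\infty_{G_u}$ with $\int\varphi u'=0$. Then $\varphi$ is a limit in $C^\infty$ of gradients $\nabla\cP(u)$ of functionals \eqref{func}.
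\end{lemma}

\begin{proof}
We may assume that $u$ is not constant. The gradients form a subspace of $C^\infty_{G_u}$. By the Hahn-Banach theorem and averaging over $G_u$, it suffices to show that a $G_u$-invariant distribution $\psi$ that annihilates all gradients is a multiple of $u'$.

Write $u_j=\Pi_ju$, $\psi_j=\Pi_j\psi$, $U=(u_0,\dots,u_N)$ and $\Psi=(\psi_0,\dots,\psi_N)$. Take $N$ so large that $\bigcap_{j\le N}G_{u_j}=G_u$. Our assumption gives
\begin{equation}\label{div}
 \int_\T\Psi(x)\cdot\nabla p(U(x))\,dx=0
\end{equation}
for all polynomials $p$, and hence for all $p\in C^1(\R^{N+1})$.

Suppose that $U(y)=U(x)$. Each nonconstant $u_j$ is a sinusoid, so $y=g_jx$ for some $g_j$ in the finite group $G_{u_j}$. Two different elements of $O(2)$ agree in at most two points. So for $x$ outside a finite set all $g_j$ coincide, and $y\in G_ux$.

Choose such a point $x_0$ with $U'(x_0)\ne0$ and with trivial stabilizer in $G_u$. Let $I$ be a small interval about $x_0$, on which $U$ is an embedding. If $p$ is supported close enough to $U(x_0)$, only the intervals $gI$ with $g\in G_u$ contribute to \eqref{div}, and they contribute equally. So the integral over $I$ vanishes. Use local coordinates on $\R^{N+1}$ in which $U(x)=(x,0)$. Testing with functions $p$ that vanish on this axis shows that $\Psi$ is tangent to it. Testing with general $p$ then shows that its tangential component is constant. Thus $\Psi=cU'$ near $x_0$, and by analyticity on all of $\T$. The constant $c$ does not depend on $N$, so $\psi=cu'$.
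\end{proof}

\begin{lemma}\label{lem:generic}
Let $G\subset O(2)$ be finite, and let $L\subset C^\infty_G$ be a nonempty affine subspace defined by $r<\infty$ continuous linear equations. Then $\{w\in L:G_w=G\}$ is dense in $L$.
\end{lemma}

\begin{proof}
Let $m$ be the order of the rotation subgroup of $G$. If $G$ contains a reflection, we may assume that it contains $x\mapsto-x$, and we set $\psi=\cos jmx+\cos(j+1)mx$. Otherwise we add $\sin(j+2)mx$ to this function. In both cases $G_\psi=G$ for every $j\in\N$.

Trigonometric polynomials are dense in $L$. Let $w$ be one of them. Choose $r+1$ functions $\psi$ as above whose spectra are disjoint from each other and from that of $w$. Some nontrivial linear combination $\tilde\psi$ of them solves the homogeneous equations. A symmetry preserves each $\Pi_n$-component, so $G_{w+\delta\tilde\psi}=G$ for all $\delta\neq0$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:reach}:} One inclusion follows from \eqref{obstr}. For the other, write $a\rightsquigarrow b$ if $b$ lies in the closure of $\{\Psi(a):\Psi\in\cG\}$. This relation is transitive. By Proposition~\ref{prop:nonlocal} and Lemma~\ref{lem:dense},
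\begin{equation}\label{move}
 (u,v)\rightsquigarrow(u,v+\varphi)\qquad\text{whenever }\varphi\in C^\infty_{G_u},\ \int\varphi u'=0 .
\end{equation}
The same holds with $u$ and $v$ interchanged, because $\cG$ contains the rotations. We claim that
\begin{equation}\label{claim}
 a\rightsquigarrow b\qquad\text{whenever }G_b\supset G_a,\ P(b)=P(a).
\end{equation}
This is clear for constant $a$. So let $G=G_a=G_u\cap G_v$ be finite.

\step{1} We reduce to the case $G_u=G$. It suffices to reach a state whose second component has symmetry group $G$, and then to rotate by $\pi/2$. These moves preserve $G_a$ and $P$. If $u$ is constant, then already $G_v=G$. Otherwise $H=G_u$ is finite; let $m$ be the order of its rotation subgroup. We look for $\varphi$ as in \eqref{move} with $G_{v+\varphi}\subset H$, since then $G_{v+\varphi}=H\cap G_v=G$.

Suppose first that $H$ contains no reflection. Let $v^H$ be the part of $v$ whose frequencies are multiples of $m$. Lemma~\ref{lem:generic} gives $w\in C^\infty_H$ with $G_w=H$ and $\int wu'=\int v^Hu'$. Take $\varphi=w-v^H$. Every symmetry of $v+\varphi$ then preserves $w$.

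If $H$ contains a reflection, we may assume that $u$ is even. Then all combinations of $\cos mx$ and $\cos2mx$ are admissible in \eqref{move}. So the components of $v+\varphi$ with frequencies $m$ and $2m$ are
\[
 \alpha_1\cos mx+\beta_1\sin mx,\qquad \alpha_2\cos2mx+\beta_2\sin2mx,
\]
where $\alpha_1,\alpha_2$ are at our disposal. Take $\alpha_1\ne0$, so that every rotation in $G_{v+\varphi}$ lies in $H$. If $\beta_1=0$, the same is true of every reflection. If $\beta_1\ne0$, choose $\alpha_2$ with $\Im\big[(\alpha_1-\ri\beta_1)^2(\alpha_2+\ri\beta_2)\big]\ne0$. This quantity is invariant under translations and changes sign under reflections, so $G_{v+\varphi}$ contains no reflection.

\step{2} Now let $G_u=G$ and $b=(\tilde u,\tilde v)$, and put $P_0=P(a)=P(b)$. The set of states $b$ with $a\rightsquigarrow b$ is closed. By Lemma~\ref{lem:generic} we may therefore perturb $\tilde u$, keeping $\int\tilde u\tilde v'$ fixed, and assume that $G_{\tilde u}=G$ and that $u',\tilde u'$ are linearly independent. The equations
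\[
 \int uw'=\int\tilde uw'=P_0
\]
have a solution $w\in C^\infty_G$. Indeed, if $G$ contains a reflection, then $P_0=0$ and both integrals vanish identically. Otherwise $u'$ and $\tilde u'$ are independent elements of $C^\infty_G$. By Lemma~\ref{lem:generic} we can also arrange $G_w=G$. Three applications of \eqref{move} now give
\[
 (u,v)\rightsquigarrow(u,w)\rightsquigarrow(\tilde u,w)\rightsquigarrow(\tilde u,\tilde v),
\]
which proves \eqref{claim}.

\step{3} Let $b$ belong to the set in the theorem. By \eqref{obstr} and \eqref{claim} we have $a^0\rightsquigarrow\Phi_T^{-1}(b)$. So there are controls of durations $t_j\to0$ that take $a^0$ to states $b_j\to\Phi_T^{-1}(b)$. Extend them by $f=0$ up to time $T$. Then $a(T)=\Phi_{T-t_j}(b_j)\to b$. \qed

\section{Proof of Theorem~\ref{thm:any} and Theorem~\ref{thm:sol}}\label{sec:gen}

The three parts of the scheme have different tasks. The first makes the field small. The second amplifies the first Fourier mode and saturates, so that almost all states converge to the translates of one small even pattern $w_*$. The third is the control of Theorem~\ref{thm:reach} for the known state $w_*$. By equivariance it works for all translates of $w_*$ at once.

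\subsection{A periodic protocol that selects the first mode}\label{sec:ring}

\begin{proposition}\label{prop:ring}
For every $d\ne0$ there is a protocol on $[0,1]$ whose map $\cR$ has the following properties.
\begin{itemize}
\item[(i)] $\cR(0)=0$. There are a splitting $H^1=E\oplus Y$ with $\dim E=2$, written $w=\xi+y$, and an equivalent norm, such that $D\cR(0)=\mu\Id$ on $E$ with $\mu>1$, and $D\cR(0)$ maps $Y$ into $Y$ with norm less than $1$.
\item[(ii)] There is a smooth function $w_*$ whose only nontrivial symmetry is $x\mapsto-x$, with the following property. Under iteration of $\cR$, the circle $\cC$ of translates of $w_*$ uniformly attracts a neighbourhood of $\cC$, and also every set $\{r'\le|\xi|\le r'',\ \|y\|\le|\xi|\}$ with $0<r'<r''$ and $r''$ small.
\end{itemize}
\end{proposition}

\begin{proof}
\step{1} Let $\kappa=|d|/4$ and $\beta_\infty=\sqrt{1+\kappa^2}$. For $\beta$ near $\beta_\infty$ and $n\in\N$ put
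\[
 A=\sqrt\beta\,\tanh(n\sin2\pi nt),\qquad \zeta=2A^2-d-\kappa,\qquad f=A'+(1+\ri\zeta)A-\ri A^3 .
\]
Then $A(t)$ solves \eqref{LLE}, $A(0)=A(1)=0$, and $w=a-A$ satisfies
\begin{equation}\label{weq}
 w_t=-w+\ri\big[d(w_{xx}+w)+\kappa w+A^2\bar w+A(2|w|^2+w^2)+|w|^2w\big].
\end{equation}
Let $\cR_{n,\beta}$ be the time-one map of \eqref{weq}; it is the map of this protocol. As $n\to\infty$, we have $A^2\to\beta$ in $L^1(0,1)$ and $A\to0$ weakly-$*$. So the limit equation is
\begin{equation}\label{wlim}
 w_t=-w+\ri\big[d(w_{xx}+w)+\kappa w+\beta\bar w+|w|^2w\big].
\end{equation}

For $w=z\cos kx$ or $w=z\sin kx$ with $z\in\C$, the linear part of \eqref{wlim} is
\[
 z_t=-z+\ri\delta_kz+\ri\beta\bar z,\qquad \delta_k=\kappa-d(k^2-1).
\]
Its eigenvalues are $-1\pm\sqrt{\beta^2-\delta_k^2}$. We have $\delta_1=\kappa$, and $|\delta_k|\ge3\kappa$ for all other $k\in\N_0$. So at $\beta=\beta_\infty$ one eigenvalue for $k=1$ crosses zero with positive speed, and all other eigenvalues have uniformly negative real part. For large $k$ the time-one matrix is $e^{-1}$ times a rotation, up to $O(k^{-2})$. Hence the linear time-one map has spectral radius less than $1$ on the spectral complement of
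\[
 E=\{e(\xi_1\cos x+\xi_2\sin x):\xi\in\R^2\},
\]
where $e\in\C$ is a unit critical eigenvector.

The spectral projection of $\ri e$ onto $\R e$ has the coefficient $\partial_\kappa\sqrt{\beta^2-\kappa^2}$, which equals $-\kappa$ at $\beta=\beta_\infty$. Since $\cos^3x=\frac34\cos x+\frac14\cos3x$, the cubic term of \eqref{wlim} contributes $-\frac34\kappa|\xi|^2\xi$ on $E$.

\step{2} The operator $D\cR_{n,\beta}(0)$ commutes with every $\Pi_k$. It converges in operator norm, together with its $\beta$-derivative, to the linear time-one map of \eqref{wlim}. So for large $n$ it has an eigenvalue $\mu(\beta)$ with an eigenspace $E$ of the above form, and spectral radius less than $1$ on the spectral complement $Y$. Moreover there are $\beta_n\to\beta_\infty$ with $\mu(\beta_n)=1$ and $\mu'(\beta_n)>0$. The spaces $E,Y$ depend smoothly on $\beta$. We give $Y$ an $O(2)$-invariant Hilbert norm in which $D\cR_{n,\beta}(0)$ is a contraction.

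We apply the equivariant center manifold theorem for maps \cite{Ru}, \cite[Ch.~V]{Io}. For $(\xi,\beta)$ near $(0,\beta_n)$ it gives an equivariant $C^4$-function $y=h(\xi,\beta)=O(|\xi|^2)$ whose graph is locally invariant. It also gives $\vartheta<1$ such that $\eta=\|y-h(\xi,\beta)\|$ is reduced by at least the factor $\vartheta$ in each iteration, as long as the orbit stays in a fixed neighbourhood of $0$. By equivariance, the map on the graph has the form
\[
 \xi\mapsto\gamma(|\xi|,\beta)\,\xi,\qquad \gamma(0,\beta)=\mu(\beta),\qquad \partial_r\gamma(r,\beta)=2c(\beta)r+O(r^2).
\]
Let $R_1,R_2,R_3$ be the Taylor coefficients of $\cR_{n,\beta_n}$ at $0$, and let $e_1=e\cos x$. Then $c(\beta_n)e_1$ is the $E$-component of
\[
 R_3(e_1,e_1,e_1)+2R_2\big(e_1,(\Id-R_1)^{-1}R_2(e_1,e_1)\big).
\]
This expression is given by Duhamel integrals that involve only the modes $k\le3$. The second-order term of the solution is the integral of $A$ against a uniformly convergent kernel, so it tends to zero uniformly on $[0,1]$. In the limit only the cubic term of \eqref{wlim} contributes, and $c(\beta_n)\to-\frac34\kappa$. We fix $n$ with $c(\beta_n)<0$.

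\step{3} Choose $r_1$ so small that, for $\beta$ near $\beta_n$ and on $[0,r_1]$, the function $\gamma$ is strictly decreasing and larger than $\vartheta$, and $r\gamma$ is increasing. Then fix $\beta>\beta_n$ so close to $\beta_n$ that $\mu=\mu(\beta)>1>\gamma(r_1)$, and put $\cR=\cR_{n,\beta}$. This proves (i). Let $r_*\in(0,r_1)$ be the solution of $\gamma(r_*)=1$. It attracts all of $(0,r_1]$ under $r\mapsto r\gamma(r)$.

Write $r=|\xi|$ and consider
\[
 \cD=\{0<r\le r_1,\ \eta\le\min(2r,\eta_0)\}.
\]
The $E$-component of $\cR$ depends on $y$ only through nonlinear terms. So on $\cD$ one iteration gives
\[
 r_{j+1}=r_j\big(\gamma(r_j)+O(\eta_j)\big),\qquad \eta_{j+1}\le\vartheta\eta_j ,
\]
where $j$ now counts the iterations. For small $\eta_0$ this shows that $\cD$ is forward invariant. Since the $\eta_j$ are summable, $r_j$ stays bounded away from $0$ and converges to $r_*$, uniformly on $\cD\cap\{r\ge r'\}$. Thus these sets are uniformly attracted by the translates of the fixed point
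\[
 w_*=\xi_*+h(\xi_*),\qquad \xi_*=r_*e\cos x .
\]
They contain the sets listed in (ii).

The function $w_*$ has the same symmetries as $\xi_*$. To see that it is smooth, solve the $Y$-component of $\cR_{n,\beta}(w)=w$ by the implicit function theorem. This gives a unique, equivariant $C^\infty$-function $y=\tilde h(\xi,\beta)$ near $(0,\beta_n)$, and we may assume that $w_*=\xi_*+\tilde h(\xi_*,\beta)$. Then $x_0\mapsto w_*(\cdot+x_0)$ is a $C^\infty$-curve in $H^1$, so $w_*\in C^\infty$.
\end{proof}

\subsection{Construction of the scheme}

Let $f_\cR$ be the strength of the protocol in Proposition~\ref{prop:ring}. It depends only on $d$.

\begin{proposition}\label{prop:scheme}
Let $f\ge f_\cR$, and let $O\subset H^1$ be open and invariant under translations. Suppose that some protocol of strength at most $f$ maps $w_*$ into $O$. Then some detuning scheme with pump $f$ leads almost all states into $O$.
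\end{proposition}

\begin{proof}
\step{1} By Lemma~\ref{lem:emul} there is a piecewise constant detuning $\zeta_2$ which, with the pump $f$, maps $w_*$ into $O$. By equivariance and compactness it maps a $\delta$-neighbourhood $V_\delta$ of $\cC$ into $O$. We take $\delta$ so small that $V_\delta$ is uniformly attracted by $\cC$.

\step{2} For small $r_0>0$ let
\[
 B=\{|\xi|\le r_0,\ \|y\|\le r_0\},\qquad Q=V_\delta\cup\{r_0\le|\xi|\le2\mu r_0,\ \|y\|\le r_0\}.
\]
By Proposition~\ref{prop:ring} there is $n_1$ with $\cR^n(Q)\subset V_{\delta/2}$ for $n\ge n_1$. By Lemma~\ref{lem:emul} we can choose a piecewise constant detuning $\zeta_1$ on $[0,1]$ whose map $\tilde\cR$, with the pump $f$, is as close to $\cR$ in $C^1$ on bounded sets as we like. We require three properties.

First, $\tilde\cR^n(Q)\subset V_\delta$ for $n_1\le n\le2n_1$. Since $V_\delta\subset Q$, this then holds for all $n\ge n_1$.

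Second, $\tilde\cR(B)\subset\{|\xi|\le2\mu r_0,\ \|y\|\le r_0\}$. So an orbit can leave $B$ only by entering $Q$.

Third, on $B$ the map $\tilde\cR$ is a $C^1$-small perturbation of the hyperbolic linear map $D\cR(0)$. By the stable manifold theorem \cite[\S5]{HPS}, the points whose forward orbit stays in $B$ then form the graph $\Gamma$ of a $C^1$-function $\xi=\xi(y)$, $\|y\|\le r_0$.

The exit time from the closed set $B$ is finite and upper semicontinuous on $B\setminus\Gamma$. Hence every compact subset of $B\setminus\Gamma$ is mapped into $V_\delta$ by $\tilde\cR^N$ for all large $N$.

\step{3} Choose $\rho_0>0$ such that $B_{2\rho_0}\subset B$. Let $B_*$ be the absorbing ball of Lemma~\ref{lem:basic} for the strength $f$. With pump $0$, the ball $B_*$ is mapped into $B_{\rho_0}$ after some time $\tau_0$. By Lemma~\ref{lem:emul}, the pump $f$ and a large constant detuning $\zeta_0$ map it into $B_{2\rho_0}$ in the same time.

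Now let $\rho>0$. For all large $\tau$, solutions starting in $B_\rho$ are in $B_*$ at time $\tau-\tau_0$. So the diffeomorphism given by $(\zeta_0,f)$ on $[0,\tau]$ maps $B_\rho$ into $B_{2\rho_0}$. The preimage $\Sigma$ of $\Gamma$ in $B_\rho$ has the properties required in Definition~\ref{def:scheme}.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:any}:} Approximate $b$ in $H^1$ by a smooth even function. Even functions have momentum zero, so Theorem~\ref{thm:reach} gives a protocol that takes $w_*$ to within $\delta$ of $b$. Let $f_0$ be the maximum of its strength and $f_\cR$, and apply Proposition~\ref{prop:scheme}. \qed

\subsection{A curve of stable solitons}

\begin{proposition}\label{prop:curve}
Let $d>0$ and $0<\lambda<\pi^2/8$. There are $f_1>0$ and a continuous curve $[f_1,\infty)\ni f\mapsto S_f\in H^1$ of smooth even stationary solutions of \eqref{LLE} with $\zeta=\lambda f^2$ that satisfy \eqref{profile}. Each $S_f$ is asymptotically stable, and its basin contains a ball about $S_f$ whose radius is locally uniform in $f$.
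\end{proposition}

\begin{proof}
Put $\eps=1/\zeta$, $\alpha=\lambda^{-1/2}$ and $a(x,t)=\sqrt\zeta\,q(y,s)$, where $y=x\sqrt{\zeta/d}$ and $s=\zeta t$. Then
\begin{equation}\label{qeq}
 q_s=\ri(q_{yy}-q+|q|^2q)-\eps(q-\alpha),
\end{equation}
and the period is $2\ell$ with $\ell=\pi(d\eps)^{-1/2}$. Norms and the product $\langle z,\tilde z\rangle=\Re\int z\bar{\tilde z}$ refer to one period. Constants in Steps 1 and 2, and the $O$-terms in Step 3, are independent of small $\eps$.

\step{1} Let $\phi$ be the dnoidal wave, that is, the positive solution of $\phi''-\phi+\phi^3=0$ with minimal period $2\ell$ and a maximum at $0$. On $[-\ell,\ell]$ it satisfies $\phi\le Ce^{-|y|}$, and it differs from $\sqrt2\sech y$ by $O(e^{-c\ell})$ in $C^2$. Put
\begin{gather*}
 L_+=-\partial_y^2+1-3\phi^2,\qquad L_-=-\partial_y^2+1-\phi^2,\\
 \cL_0z=L_+\Re z+\ri L_-\Im z .
\end{gather*}
We use the following facts.
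\begin{itemize}
\item[(a)] The kernels of $L_+$ and $L_-$ are spanned by $\phi'$ and $\phi$. On their orthogonal complements the inverses are uniformly bounded from $L^2$ to $H^2$.
\item[(b)] $\langle L_+^{-1}\phi,\phi\rangle\to-1$ and $\langle L_-^{-1}\phi',\phi'\rangle\to1$ as $\ell\to\infty$.
\item[(c)] Let $Z_0=\spann\{\ri\phi,L_+^{-1}\phi,\phi',\ri L_-^{-1}\phi'\}$, and let $Y_0$ be its complement with respect to the symplectic form $\langle\ri z,\tilde z\rangle$. Then $\langle\cL_0z,z\rangle\ge c\|z\|_{H^1}^2$ on $Y_0$.
\end{itemize}
On the line these facts are classical \cite{We}, with $L_+^{-1}\phi=-\frac12(\phi+y\phi')$ and $L_-^{-1}\phi'=-\frac12y\phi$. They carry over to large $\ell$. Indeed, if (a) failed along a sequence $\ell\to\infty$, normalized counterexamples would have a weak local limit. This limit is nonzero because $\phi^2$ is uniformly localized, and it contradicts (a) on the line. Cutting off the two explicit functions then shows that $L_+^{-1}\phi$ and $L_-^{-1}\phi'$ converge to them in $L^2$, which gives (b). Finally (c) follows by the same limit argument as (a).

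\step{2} Let $q_0=-\ri\eps\alpha+O(\eps^2)$ be the small constant solution of \eqref{qeq}. We seek a stationary solution $q=q_0+e^{\ri\theta}(\phi+z)$, where $z$ is even and orthogonal to $\ri\phi$. With $c_0=e^{-\ri\theta}q_0$ the equation becomes
\[
 \cL_0z=\ri\eps\phi+(2c_0+\bar c_0)\phi^2+O(\eps^2+\|z\|_{H^1}^2)\qquad\text{in }H^1 .
\]
By (a) and the contraction principle, its component orthogonal to $\ri\phi$ has a unique small solution $z(\theta)$, and $z,\partial_\theta z=O(\eps)$. The remaining component, divided by $\eps$, reads
\[
 \int\phi^2-\alpha\cos\theta\int\phi^3=O(\eps),
\]
where the error is small in $C^1$ with respect to $\theta$. The two integrals equal $4$ and $\sqrt2\pi$ up to $O(e^{-c\ell})$. So there is a locally unique solution $\theta=\theta_0+O(\eps)$. This defines $S_f$ and proves \eqref{profile}. Continuity in $f$ follows from uniqueness.

\step{3} Replace $q$ by $e^{-\ri\theta}q=\phi+z+c_0$. The linearization of \eqref{qeq} is $\cA-\eps$, where
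\[
 \cA=-\ri\cL,\qquad \cL w=-w''+w-2|q|^2w-q^2\bar w .
\]
The group $e^{s\cA}$ preserves the symplectic form and the quadratic form $\langle\cL w,w\rangle$. We have $\cL-\cL_0=O(\eps)$ as an operator on $H^1$.

The operator $\cA_0=-\ri\cL_0$ is nilpotent on $Z_0$. On $Y_0$ it is skew-adjoint with respect to the form in (c), and (c) bounds its inverse. By (b), the projections onto $Z_0$ and $Y_0$ are uniformly bounded. So the resolvent of $\cA_0$ is uniformly bounded on a small circle about $0$. Hence $\cA$ has a spectral splitting $Z\oplus Y_1$ whose projections are $O(\eps)$-close to those of $Z_0\oplus Y_0$. The form $\langle\cL w,w\rangle$ is coercive on $Y_1$, so $e^{s\cA}$ is bounded there. The space $Z$ is the sum of an odd and an even invariant symplectic plane.

On the odd plane $\cA$ has trace zero, and $\cA q'=\eps q'$ by translation invariance. So its eigenvalues there are $\pm\eps$.

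For the even plane we use the stationary equation in the form
\[
 \cL(\ri q)=-\eps(q-\alpha e^{-\ri\theta}).
\]
We also have $|\cL(\ri\phi)|\le C\eps\phi$ and $\|q-\phi\|_\infty=O(\eps)$. Testing with $\ri\phi$ therefore gives
\[
 \langle\cL(\ri\phi),\ri\phi\rangle=-\eps\alpha\sin\theta\int\phi+O(\eps^2).
\]
In the basis formed by the projections of $\ri\phi$ and $L_+^{-1}\phi$, the quadratic form thus has the matrix
\[
 \begin{pmatrix}-\eps\alpha\sin\theta\int\phi+O(\eps^2)&O(\eps)\\O(\eps)&-1+o(1)\end{pmatrix}.
\]
Since $\sin\theta_0>0$, it is negative definite for small $\eps$. So $e^{s\cA}$ is bounded on the even plane as well. Altogether, $e^{s(\cA-\eps)}$ decays like $e^{-\eps s}$ in $H^1$ on an invariant complement of $q'$, with constants that are locally uniform in $\eps$.

\step{4} Nonlinear stability now follows in the usual way, cf.\ \cite{SS}. Write a nearby solution as $q(\cdot-y_0(s))+w(s)$ with $w$ in this complement. Then $y_0'$ and $w_s-(\cA-\eps)w$ are both $O\big(\|w\|_{H^1}(|y_0|+\|w\|_{H^1})\big)$. For small data, Duhamel's formula gives $\|w(s)\|_{H^1}\le Ce^{-\eps s/2}\|w(0)\|_{H^1}$, and $y_0$ stays small and converges exponentially. The admissible size of the data is locally uniform in $\eps$.
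\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:sol}:} Part (i) is contained in Proposition~\ref{prop:curve}. By Theorem~\ref{thm:reach}, some protocol takes $w_*$ into the basin of $S_{f_1}$. Let $f_0$ be the maximum of its strength, $f_1$ and $f_\cR$, and let $f\ge f_0$.

By Proposition~\ref{prop:curve} there are finitely many values $f_1<f_2<\dots<f_J=f$ such that $S_{f_j}$ lies in the basin of $S_{f_{j+1}}$. Continue the protocol by holding the parameters $(\lambda f_j^2,f_j)$ for a long time, successively for $j=1,\dots,J-1$. Basins are open and invariant under translations, so this takes $w_*$ into the basin of $S_f$. The whole protocol has strength at most $f$, and Proposition~\ref{prop:scheme} gives (ii). \qed

\medskip
\noindent{\em Proof of Corollary~\ref{cor}:} Choose $\rho$ such that $B_\rho$ has measure greater than $1-\delta$, and then $\tau$ and $\Sigma$ as in Definition~\ref{def:scheme}. The Cameron-Martin space is dense in $H^1$. So near each of its points, $\Sigma$ lies in the zero set of a $C^1$-function that is strictly monotone in some Cameron-Martin direction. The conditional measures on the lines in this direction have no atoms. Hence $\Sigma$ is a null set, and by inner regularity there is a compact set $K\subset B_\rho\setminus\Sigma$ of measure at least $1-\delta$. Now take $N$ large. \qed

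\section{Conclusions}\label{sec:concl}

Within the model \eqref{LLE}, the random number of solitons after a sweep is caused by the choice of $\zeta(t)$ and can be avoided. For every anomalous dispersion and every sufficiently strong pump, one fixed scheme yields the single soliton, and waiting longer brings the probability of failure as close to zero as desired. This answers the question of Mandel and Reichel for strong pumps. Theorem~\ref{thm:reach} shows in addition that the spatial uniformity of the laser imposes no restriction on approximate controllability beyond \eqref{obstr}.

Our results are qualitative, and three questions remain open.
\begin{itemize}
\item The threshold $f_0$ is not explicit. We do not know whether the soliton can be generated by detuning alone at every pump level for which it is stable.
\item Our detuning is bounded, but it is large and switches rapidly. The theorems say nothing about slow ramps such as those in \cite{MR,Herr}.
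\item The scheme passes through an even state, so it reaches only even targets. Theorem~\ref{thm:reach} also reaches asymmetric targets, but with a control that depends on the initial state.
\end{itemize}

\end{document}
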